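\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\sm}{\mathit{Sm}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tr}{\mathit{tr}}
\DeclareMathOperator{\sh}{Sh}
\newcommand{\shtr}{\mathrm{Sh}^{\tr}_{\et}}
\DeclareMathOperator{\Der}{D}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMe}{\mathrm{DM}^{\mathit{eff}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Aff}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
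\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{Rigidity of torsion \'etale motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rigidity theorem of Cisinski and
D\'eglise: over any noetherian scheme, \'etale motives with torsion
coefficients prime to the residue characteristics form the unbounded
derived category of the small \'etale site. The geometric part of the
proof is the construction of one pencil of divisors on a relative
curve. We do not use the localization theorem, purity, the six
operations, or Gabber's bounds on cohomological dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Suslin and Voevodsky showed that, over a field, a homotopy invariant
\'etale sheaf with transfers which is killed by an integer prime to
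the characteristic is just a Galois module \cite[Th.~4.4]{SV96}.
Voevodsky deduced a description of torsion \'etale motives over a
field of finite cohomological dimension
\cite[chap.~5, 3.3.3]{VSF00}. The extension to an arbitrary base is
the central result of the article \cite{CD16} of Cisinski and
D\'eglise (Th.~4.5.2 and Cor.~4.5.4 there). It reads as follows.

\begin{thmi}[see Th.~\ref{thm:local} and \ref{thm:main}]
Let $R$ be a commutative ring of characteristic $n>0$ and $X$ a
noetherian $\ZZ[1/n]$-scheme.
\begin{enumerate}
\item A complex of \'etale sheaves of $R$-modules with transfers over
$X$, bounded or not, is $\Aff^1$-local if and only if its cohomology
sheaves come from the small \'etale site of $X$.
\item The canonical functors
$$\Der(X_\et,R)\longrightarrow\DMe_\et(X,R)\longrightarrow\DM_\et(X,R)$$
are equivalences of symmetric monoidal triangulated categories.
\end{enumerate}
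\end{thmi}

The proof in \cite{CD16} has two halves. Full faithfulness is deduced
from the homotopy invariance of \'etale cohomology for unbounded
complexes, which is obtained from Gabber's theorem on the
cohomological dimension of open subschemes of strictly local schemes.
For essential surjectivity, one first computes the Tate motive and
orients the theory. Starting from the localization theorem without
transfers, one then proves purity for smooth projective morphisms,
and from this the localization theorem with transfers. This gives the
six operations, and one concludes by comparing proper direct images
on both sides.

The other treatments over a general base that we know of rest on the
same formalism. Ayoub proves a version without transfers
\cite[Th.~4.1]{Ayo14}, and compares it with the version with
transfers over normal schemes \cite[App.~B]{Ayo14}. Bachmann adapts
the argument of \cite{CD16} to sheaves of spectra under finiteness
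hypotheses \cite{Bac21a}, and removes these in \cite{Bac21b} by
reduction to the earlier result. Direct geometric arguments in the
style of \cite{SV96} have been developed for many kinds of transfers,
but for smooth schemes over a field; see \cite{Dru18} and the review
it contains.

In this article we prove the theorem, in the generality stated above,
by a direct argument. Two observations make this possible.
\begin{itemize}
\item The classical proof uses the ground field to find fibrations in
curves with a good compactification. But over any noetherian local
ring, a smooth affine curve with a section has such a compactification
after shrinking: take any projective closure and contract the
components of the fibers which miss the section
(Lemma~\ref{lm:compact}). We have no control on the flatness or the
singularities of the result, and none is needed. It follows that
$\Aff^1$-local complexes come from the small site.
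\item Once this is known, the converse for unbounded complexes follows
formally from the case of a single sheaf, which is in SGA4. Indeed,
if a complex comes from the small site, so does the fiber of its
$\Aff^1$-localization. This fiber has no nonzero map to a shift of an
injective sheaf, and therefore vanishes.
\end{itemize}
The invertibility of the Tate motive, homotopy invariance for
unbounded complexes, and the localization property over
$\ZZ[1/n]$-schemes thus become consequences of the theorem instead of
steps in its proof. What we take from the literature, apart from
standard scheme theory and homological algebra, is listed in
Paragraphs \ref{num:cycles} (elementary properties of relative
cycles), \ref{num:etale} (classical \'etale cohomology of single
sheaves) and \ref{num:DM} (the construction of the categories).

Much of the method is borrowed. The use of a pencil of divisors,
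together with the Kummer sequence and proper base change, goes back to
Suslin \cite{Sus83}, Gillet and Thomason \cite{GT84}, and Gabber
\cite{Gab92}; we follow the form it has in \cite[\S4]{SV96} and
\cite[Lecture~7]{MVW06}. The contraction argument is that of Bosch,
L\"utkebohmert and Raynaud \cite[\S6.7]{BLR90}; for general local
bases, see Schr\"oer \cite{Sch01}. Lemma~\ref{lm:stalk} repackages the
decomposition of cycles over a henselian base used in
\cite[chap.~5, 3.1.3]{VSF00} and \cite[\S2.1]{CD16}. The second
observation is close to the last step of \cite[Th.~3.1]{Bac21b}, where
a localization functor is shown to be conservative.

Section~\ref{sec1} compares sheaves with transfers with sheaves on
small \'etale sites. Section~\ref{sec2} contains the geometry, and
Section~\ref{sec3} the proof of the theorem. No result of \cite{CD16}
is used.

\section*{Conventions}

All schemes are noetherian. Smooth and \'etale morphisms are understood
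to be separated and of finite type. A \emph{smooth curve} is a smooth
morphism of pure relative dimension~$1$. Geometric points have values
in separably closed fields.

We fix an integer $n>0$, a scheme $X$ on which $n$ is invertible, and
a commutative ring $R$ with $nR=0$. As in \cite{CD16}, cycles have
coefficients in a localization $\Lambda$ of $\ZZ$ over which $R$ is an
algebra. We write $\sm_X$ for the category of smooth $X$-schemes,
$\sh(Y_\et,R)$ for the category of sheaves of $R$-modules on the small
\'etale site of a scheme $Y$, and $\Der(Y_\et,R)$ for its derived
category. All derived categories are unbounded.

\section{\'Etale sheaves with transfers}\label{sec1}

\subsection{Finite correspondences}

\begin{num}\label{num:cycles}
For $W$ separated and of finite type over $T$, let $c_0(W/T)$ be the
module of finite $\Lambda$-universal relative cycles
(\cite[chap.~2]{VSF00}, \cite[9.1.1]{CD12}). It is a submodule of the
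free $\Lambda$-module of all cycles on $W$. The finite correspondences
between two smooth $X$-schemes are the elements of
$c_X(Y,Y')=c_0(Y\times_XY'/Y)$. They are the morphisms of an additive
category, which receives $\sm_X$ through the graph functor. We use
the following basic properties; see \cite[\S\S8.1 and 9.1]{CD12}, and
\cite[10.2.6 and 8.3.9]{CD12} for (C2).
\begin{itemize}
\item[(C1)] The module $c_0(W/T)$ is covariant in $W$, and this
describes composition with a morphism on the target. It takes finite
disjoint unions to direct sums, and it is the union of the $c_0(Z/T)$
for the closed subschemes $Z\subset W$ which are finite over $T$.
\item[(C2)] If $T$ is connected, $c_0(T/T)$ is free of rank one on the
fundamental cycle. If $T=\varprojlim T_i$ is a strict henselization of
a smooth $X$-scheme, the $T_i$ being the \'etale neighborhoods, then
$\varinjlim c_X(T_i,Y)=c_0(T\times_XY/T)$.
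\item[(C3)] If a closed subscheme $D\subset Y\times_XY'$ is finite and
flat over $Y$, its cycle $[D]$ belongs to $c_X(Y,Y')$. For a morphism
$g:Y_1\to Y$ of $\sm_X$, one has $[D]\circ g=[Y_1\times_YD]$.
\end{itemize}
\end{num}

\begin{num}
A \emph{presheaf with transfers} is an additive presheaf of $R$-modules
$F$ on the category of finite correspondences. For $Y$ in $\sm_X$, we
put $L(Y)=c_X(-,Y)\otimes_\Lambda R$, so that $\Hom(L(Y),F)=F(Y)$, and
we write $F|_Y$ for the restriction of $F$ to $Y_\et$. If all the
$F|_Y$ are sheaves, $F$ is a \emph{sheaf with transfers}. These form
the category $\shtr(X,R)$. The \emph{stalks} of $F$ are the modules
$F(T)=\varinjlim F(T_i)$, for $T$ as in (C2).

On presheaves, the functor $F\mapsto F|_Y$ has a left adjoint
$G\mapsto G^\tr$, given by the usual formula
\begin{equation}\label{eq:coend}
G^\tr=\coker\Big(\bigoplus_{V'\to V}G(V)\otimes_RL(V')
\longrightarrow\bigoplus_VG(V)\otimes_RL(V)\Big),
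\end{equation}
where the sums run over the arrows and the objects of $Y_\et$.
\end{num}

\begin{lm}\label{lm:stalk}
Let $Y$ be a smooth $X$-scheme and $T$ as in \textup{(C2)}, with closed
point $t$. There are flat $\Lambda$-modules $N_x$, indexed by the
closed points $x$ of $t\times_XY$, and an isomorphism
$$G^\tr(T)\simeq\bigoplus_xG_x\otimes_\Lambda N_x$$
which is natural in the presheaf of $R$-modules $G$ on $Y_\et$.
\end{lm}

Here $\kappa(x)$ is finite over $\kappa(t)$, hence separably closed.
So $x$ is a geometric point of $Y$, and $G_x$ denotes the stalk.

\begin{proof}
Let $W$ be separated and of finite type over $T$, and $x$ a closed
point of its closed fiber. Consider the filtered set of closed
subschemes $Z\subset W$ which are finite over $T$ and local with closed
point $x$. Let $N_x(W)$ be the union of the corresponding modules
$c_0(Z/T)$. It is torsion free, hence flat over $\Lambda$. Every finite
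$T$-scheme is a disjoint union of strictly henselian local schemes, so
(C1) gives
$$c_0(W/T)=\bigoplus_xN_x(W).$$

If $W'\to W$ is \'etale and $x'$ lies over $x$, then
$N_{x'}(W')\to N_x(W)$ is bijective. Indeed, for $Z$ as above, the
connected component $\tilde Z$ of $x'$ in $Z\times_WW'$ maps
isomorphically to $Z$, because $Z$ is strictly henselian. Moreover, the
$\tilde Z$ are cofinal among the subschemes which define $N_{x'}(W')$:
such a subscheme is connected, so it lies in $\tilde Z$ when $Z$ is its
schematic image in $W$.

Put $N_x=N_x(T\times_XY)$. For $V$ \'etale over $Y$, let $V_x$ be the
set of lifts to $V$ of the geometric point $x$. We have shown that
$$L(V)(T)=c_0(T\times_XV/T)\otimes_\Lambda R
\simeq\bigoplus_xR[V_x]\otimes_\Lambda N_x,$$
naturally in $V$. It remains to insert this in \eqref{eq:coend}: the
same cokernel, formed with $R[V_x]$ in place of $L(V)$, is $G_x$.
\end{proof}

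\subsection{Restriction to small sites}

\begin{prop}\label{prop:sheaves}
\textup{(1)} The \'etale sheaf $F_\et$ associated with a presheaf with
transfers $F$ has canonical transfers, and $F\mapsto F_\et$ is an exact
left adjoint to the inclusion of $\shtr(X,R)$. The latter is a
Grothendieck abelian category, in which exactness can be tested on
stalks.

\textup{(2)} For $Y$ in $\sm_X$, the restriction functor
$\shtr(X,R)\to\sh(Y_\et,R)$ is exact and has an exact left adjoint
$\lambda_Y$.
\end{prop}

\begin{proof}
The presheaves with transfers whose stalks vanish form a Serre
subcategory closed under sums. By Gabriel's theory
\cite[chap.~III]{Gab62}, the quotient by this subcategory is a
Grothendieck category. It is equivalent to the category of
\emph{closed} objects, namely those $F'$ for which $\Hom(-,F')$ inverts
stalkwise isomorphisms, and every $F$ has a stalkwise isomorphism
$F\to F'$ to a closed object.

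By Lemma~\ref{lm:stalk}, $G\mapsto G^\tr$ preserves stalkwise
isomorphisms. By adjunction, $\Hom(-,F'|_Y)$ inverts them, so $F'|_Y$
is a sheaf. Hence $F'=F_\et$, and the closed objects are exactly the
sheaves with transfers. This proves (1). For (2), we have
$\lambda_Y(G)=(G^\tr)_\et$, which is exact in $G$ because the $N_x$ are
flat.
\end{proof}

We put $R^\tr(Y)=L(Y)_\et$. For a complex $C$ of sheaves with
transfers, $H^i_\et(Y,C)$ denotes the hypercohomology of $C|_Y$.

\begin{cor}\label{cor:cohomology}
There are isomorphisms, natural in $C$ and in the smooth $X$-scheme $Y$,
$$H^i_\et(Y,C)\simeq\Hom_{\Der(\shtr(X,R))}(R^\tr(Y),C[i]).$$
In particular, $H^i_\et(-,C)$ is a presheaf with transfers. Its
associated sheaf is the cohomology sheaf $\cH^i(C)$.
\end{cor}

\begin{proof}
We may assume that $C$ is K-injective. Then so is $C|_Y$, since
restriction has an exact left adjoint, and both sides are $H^i(C(Y))$.
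\end{proof}

\subsection{The embedding}

\begin{df}
A sheaf with transfers $F$ \emph{comes from the small site} if the
transition map $p^*(F|_X)\to F|_Y$ is invertible for every smooth
$p:Y\to X$.
\end{df}

We write $\rho_!=\lambda_X$ and $\rho^*(F)=F|_X$. These adjoint functors
are exact, so they induce adjoint functors on derived categories.

\begin{prop}\label{prop:embedding}
For any sheaf $G$ on $X_\et$ and any smooth $p:Y\to X$, the canonical
map $p^*G\to(\rho_!G)|_Y$ is invertible. The functor
$$\rho_!:\Der(X_\et,R)\to\Der(\shtr(X,R))$$
is fully faithful, and the counit $\rho_!\rho^*C\to C$ is a
quasi-isomorphism if and only if all the $\cH^i(C)$ come from the small
site.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lm:stalk} to the smooth $X$-scheme $X$. The only index
is $x=t$, and $N_t=c_0(T/T)=\Lambda$. So, on the stalk at a strict
henselization $T$ of $Y$, the first map is the isomorphism
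$G_t\to G_t\otimes_\Lambda\Lambda$. For $Y=X$, this says that the unit
$G\to\rho^*\rho_!G$ is invertible. For $G=\rho^*F$, it identifies the
restriction to $Y_\et$ of the counit $\rho_!\rho^*F\to F$ with the
transition map of $F$. The assertions on complexes follow, because
$\rho_!$ and $\rho^*$ are exact.
\end{proof}

\section{Relative curves}\label{sec2}

\subsection{Compactification}

\begin{num}
Let $U\to S$ be a smooth curve. By a \emph{finite divisor} on $U/S$ we
mean a closed subscheme which is finite and flat over $S$. This is the
same as a relative effective Cartier divisor which is finite over $S$.
Finite divisors are stable under sums and base change, and the
associated cycles satisfy $[D+D']=[D]+[D']$, by additivity of lengths.
We identify a section of $U/S$ with its image, which is a finite
divisor.
\end{num}

\begin{lm}\label{lm:compact}
Let $S$ be a local scheme, $U\to S$ an affine smooth curve with a
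section $a$, and $\Gamma$ the connected component of the closed fiber
which meets $a$. There exist a scheme $P$, finite over $\PP^1_S$, and a
common open $S$-subscheme $U'$ of $U$ and $P$ containing $\Gamma$, such
that $a$ is an ample divisor on $P$.
\end{lm}

Note that, as $S$ is local, $U'$ contains every section which meets
$\Gamma$.

\begin{proof}
Write $S=\Spec A$, and embed $U$ as an open subscheme of a projective
$S$-scheme $Q$. Then $a$ is an effective Cartier divisor on $Q$,
isomorphic to $\Spec A$. So we have exact sequences
$$H^0(Q,\cO(ma))\to H^0(a,\cO(ma)|_a)\to H^1(Q,\cO((m-1)a))
\to H^1(Q,\cO(ma))\to0.$$
Since $H^1(Q,\cO)$ is a noetherian $A$-module, the surjections on the
right are bijective for large $m$. For such an $m\geq1$, a generator of
$\cO(ma)|_a$ lifts to a global section $g$ of $\cO(ma)$. Together with
the canonical section $1$, it generates $\cO(ma)$. We get a proper
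morphism $\varphi=(g:1):Q\to\PP^1_S$ with $\varphi^{-1}(\infty)=ma$.

Let $Q\xrightarrow{\psi}P\xrightarrow{\pi}\PP^1_S$ be its Stein
factorization, so that $\psi$ is surjective and $\pi$ is finite. By
Zariski's main theorem \cite[4.4.1]{EGA3}, the points which are
isolated in their fiber under $\varphi$ form an open subscheme
$V\subset Q$, and $\psi|_V$ is an open immersion. Put $U'=U\cap V$.

The curve $\Gamma$ is irreducible, and $\varphi$ takes the value
$\infty$ at exactly one of its points. So $\varphi|_\Gamma$ has finite
fibers. As $\Gamma$ is open in the closed fiber of $Q$, we get
$\Gamma\subset U'$. Finally, the set $\pi^{-1}(\infty)=\psi(a)$ is
contained in $U'$, where $\pi$ and $\varphi$ agree. Hence
$\cO_P(ma)\simeq\pi^*\cO(1)$, which is ample.
\end{proof}

\subsection{A pencil of divisors}

\begin{num}\label{num:etale}
Here are the results of \'etale cohomology used in this article. All
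schemes in this list are over $\ZZ[1/n]$.
\begin{itemize}
\item[(E1)] If $P$ is proper over a strictly henselian local scheme,
and $P_0$ is its fiber over an algebraic closure of the residue field,
then $H^2_\et(P,\mu_n)\simeq H^2_\et(P_0,\mu_n)$
\cite[XII, \S5]{SGA4}.
\item[(E2)] Let $P_0$ be proper of dimension $\leq1$ over an
algebraically closed field. A line bundle which has degree $0$ on every
integral curve of $P_0$ has Kummer class $0$ in $H^2_\et(P_0,\mu_n)$
\cite[IX, \S4]{SGA4}.
\item[(E3)] For a sheaf of $\ZZ/n$-modules $G$ on $Y_\et$, pullback
gives $H^i_\et(Y,G)\simeq H^i_\et(\Aff^1_Y,G)$ \cite[XV, 2.2]{SGA4}.
Pullback and the class of $\cO(1)$ give
$$H^i_\et(Y,G)\oplus H^{i-2}_\et(Y,G\otimes\mu_n^\vee)
\simeq H^i_\et(\PP^1_Y,G)$$
\cite[VII, \S2]{SGA5}.
\end{itemize}
The last item is only needed in Section~\ref{sec3}.
\end{num}

\begin{prop}\label{prop:pencil}
Let $S$ be a $\ZZ[1/n]$-scheme with a geometric point $s$, and $U\to S$
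an affine smooth curve. Let $a$ and $b$ be two sections which meet the
same connected component of the fiber $U_s$. After replacing $S$ by an
\'etale neighborhood of $s$, there exist an integer $r\geq0$, a finite
divisor $D$ on $U/S$, and a finite divisor $H$ on $\Aff^1_U/\Aff^1_S$
whose fibers over $0$ and $1$ are
$$H_0=b+nD\qquad\text{and}\qquad H_1=a+nra.$$
\end{prop}

\begin{proof}
Finite flat closed subschemes, and equalities between them, descend
from the strict henselization to an \'etale neighborhood
\cite[\S8 and 11.2.6]{EGA4}. So we may assume that $S$ is strictly
henselian with closed point $s$. Take $\Gamma\subset U'\subset P$ as in
Lemma~\ref{lm:compact}. Both $a$ and $b$ lie in $U'$, so they are
Cartier divisors on $P$. Let $Z=P-U'$, with its reduced structure. It
is proper over $S$ and misses the ample divisor $a$, hence it is finite
over $S$. Thus $Z$ is a disjoint union of strictly henselian local
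schemes.

\smallskip
\noindent\emph{First step.} For $S'=S$ or $\Aff^1_S$, consider a
section of a line bundle on $P_{S'}$ which vanishes nowhere on
$Z_{S'}$. We claim that its zero scheme $W$ is a finite divisor on
$U_{S'}/S'$. Indeed, $W$ is proper over $S'$ and contained in
$U'_{S'}$. It is therefore closed in the affine $S'$-scheme $U_{S'}$,
hence finite over $S'$. Its local equation has finitely many zeros on
each fiber of the smooth curve $U_{S'}$, so it is a nonzerodivisor on
each fiber. By \cite[11.3.8]{EGA4}, $W$ is flat over $S'$.

\smallskip
\noindent\emph{Second step.} We extract an $n$-th root of $\cO(a-b)$.
The geometric closed fiber $P_0$ has dimension $1$. The sections $a$
and $b$ meet it at smooth points of the same irreducible component, so
$\cO(a-b)$ has degree $0$ on every integral curve of $P_0$. By (E1) and
(E2), its class in $H^2_\et(P,\mu_n)$ vanishes. The Kummer exact
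sequence
$$\Pic(P)\xrightarrow{\ n\ }\Pic(P)\longrightarrow H^2_\et(P,\mu_n)$$
gives a line bundle $\cL$ and an isomorphism
$\cL^{\otimes n}\simeq\cO(a-b)$, which we fix.

Along $Z$, the bundles $\cO(a)$ and $\cO(b)$ are trivialized by their
sections $1$. On $Z$, every line bundle is trivial and every unit is an
$n$-th power. Hence $\cL|_Z$ has a generator $\alpha$ with
$\alpha^n=1$.

\smallskip
\noindent\emph{Final step.} Let $\mathcal I_Z$ be the ideal of $Z$.
Since $a$ is ample, $H^1(P,\mathcal I_Z\otimes\cL(ra))=0$ for large
$r$. So $\alpha$ lifts to a global section $\beta$ of $\cL(ra)$. By the
first step, the zero scheme $D$ of $\beta$ is a finite divisor on
$U/S$. Let $f$ be the image of $\beta^n$ under
$$\cL(ra)^{\otimes n}\simeq\cO(a+nra-b)\subset\cO(a+nra).$$
The sections $f$ and $1$ of $\cO(a+nra)$ have zero schemes $b+nD$ and
$a+nra$, and they agree on $Z$. If $\tau$ is the coordinate of
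$\Aff^1$, the section $(1-\tau)f+\tau\cdot1$ over $\Aff^1_P$ therefore
equals $1$ on $\Aff^1_Z$. By the first step again, its zero scheme $H$
is a finite divisor, and it has the required fibers.
\end{proof}

\subsection{Homotopy invariant presheaves}

A presheaf $F$ is \emph{homotopy invariant} if $F(Y)\to F(\Aff^1_Y)$ is
bijective for all $Y$ in $\sm_X$. The sections $0$ and $1$ then induce
the same map $F(\Aff^1_Y)\to F(Y)$.

\begin{lm}\label{lm:sections}
Let $F$ be a homotopy invariant presheaf with transfers. Take $S$, $s$,
$U$, $a$, $b$ as in Proposition~\ref{prop:pencil}, with $S$ smooth over
$X$. Then the two maps $a^*,b^*:F(U)\to F(S)$ agree after restriction to
an \'etale neighborhood of $s$.
\end{lm}

\begin{proof}
We may assume that $D$ and $H$ exist over $S$. They are closed
subschemes of $S\times_XU$ and $\Aff^1_S\times_XU$. By (C3), they
define finite correspondences to $U$, and $[H]$ restricts to $[H_0]$
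and $[H_1]$ along the sections $0$ and $1$. Homotopy invariance gives
$$b^*+n[D]^*=[H_0]^*=[H_1]^*=a^*+nr\,a^*.$$
As $nR=0$, we get $a^*=b^*$.
\end{proof}

\begin{thm}\label{thm:presheaf}
If $F$ is a homotopy invariant presheaf with transfers over $X$, then
$F_\et$ comes from the small site.
\end{thm}

\begin{proof}
Locally on its source, a smooth morphism to $X$ is the composite of an
\'etale morphism and of projections of affine lines. Transition maps
are compatible with composition, and invertible for \'etale morphisms.
So it suffices to prove that $p^*(F_\et|_S)\to F_\et|_Y$ is invertible
when $p:Y\to S$ is a smooth curve in $\sm_X$. We may take $S$ affine.
Let $y$ be a geometric point of $Y$ and $s=p(y)$. The map on stalks is
$$\theta:\varinjlim_{(S',s')}F(S')\longrightarrow\varinjlim_{(U,u)}F(U),$$
where $(S',s')$ and $(U,u)$ run over the affine \'etale neighborhoods of
$s$ and $y$.

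We will use the following fact. If $U\to S$ is smooth and $\Gamma$ is a
connected component of $U_s$, there exist an \'etale neighborhood
$(S',s')$ of $s$ and an $S$-morphism $\sigma:S'\to U$ with
$\sigma(s')\in\Gamma$. Indeed, $\Gamma$ is defined over the separably
closed residue field of the strict henselization at $s$. Being smooth,
it has a rational point over this field, which lifts by Hensel's lemma.

The map $\theta$ is injective. Suppose that $c\in F(S')$ pulls back to
$0$ along a smooth morphism $(U,u)\to(S',s')$. By the fact above, this
morphism has a section over an \'etale neighborhood of $s'$, and $c$
vanishes on that neighborhood.

To see that $\theta$ is surjective, let $c\in F(U)$. Choose
$\sigma:S'\to U$ with $\sigma(s')$ in the connected component of $u$ in
$U_s$. The scheme $T=U\times_SS'$, with the point $t=(u,s')$, is an
\'etale neighborhood of $y$. The two $S$-morphisms
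$$\mathrm{pr}_1,\ \sigma\circ\mathrm{pr}_2:T\longrightarrow U$$
define sections of the affine smooth curve $U\times_ST\to T$. The fiber
of this curve at $t$ is $U_s$, and the two sections meet it at $u$ and
$\sigma(s')$. Apply Lemma~\ref{lm:sections} to the pullback of $c$ to
$U\times_ST$. It shows that $\mathrm{pr}_1^*(c)$ and
$\mathrm{pr}_2^*(\sigma^*c)$ agree on an \'etale neighborhood of $t$.
In other words, the germ of $c$ is $\theta(\sigma^*c)$.
\end{proof}

\section{The rigidity theorem}\label{sec3}

\subsection{Local complexes}

\begin{num}\label{num:DM}
A complex $C$ of sheaves with transfers is \emph{$\Aff^1$-local} if all
the presheaves $H^i_\et(-,C)$ are homotopy invariant. We recall the
general constructions of \cite[\S5]{CD12} which produce the categories
of motives. They require that $R^\tr(V_\bullet)\to R^\tr(Y)$ be a
quasi-isomorphism for every \'etale hypercover $V_\bullet\to Y$. This
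holds because the map is the image, under the exact functor
$\lambda_Y$, of the corresponding resolution of the constant sheaf on
$Y_\et$.
\begin{itemize}
\item[(M1)] The category $\DMe_\et(X,R)$ is the Bousfield localization
of $\Der(\shtr(X,R))$ at the maps $R^\tr(\Aff^1_Y)\to R^\tr(Y)$ and
their shifts. By Corollary~\ref{cor:cohomology}, the local objects are
the $\Aff^1$-local complexes. Thus every $C$ fits in a distinguished
triangle $N\to C\to C'\to N[1]$, where $C'$ is $\Aff^1$-local and $N$
has no nonzero map to an $\Aff^1$-local complex. The localization
functor restricts to an equivalence from the $\Aff^1$-local complexes
to $\DMe_\et(X,R)$.
\item[(M2)] The tensor product of sheaves with transfers extends the
product of $X$-schemes by colimits. It is derived by means of
resolutions built from the sheaves $R^\tr(Y)$, and it descends to
$\DMe_\et(X,R)$.
\item[(M3)] The Tate motive $R(1)$ is the cokernel of
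$\infty:R^\tr(X)\to R^\tr(\PP^1_X)$, shifted by $[-2]$. Passing to
symmetric spectra gives a symmetric monoidal triangulated functor
$\Sigma^\infty:\DMe_\et(X,R)\to\DM_\et(X,R)$. It is an equivalence if
$R(1)$ is already $\otimes$-invertible in $\DMe_\et(X,R)$
\cite[Th.~9.1]{Hov01}.
\end{itemize}
The tensor product of $\Der(X_\et,R)$ is obtained as in (M2) from the
product of \'etale $X$-schemes. The functor $\rho_!$ preserves colimits
and sends the free sheaf on an \'etale $X$-scheme $V$ to $R^\tr(V)$. It
is therefore symmetric monoidal, on sheaves and on derived categories.
\end{num}

\begin{thm}\label{thm:local}
For a complex $C$ of sheaves with transfers over $X$, the following
conditions are equivalent:
\begin{itemize}
\item[(i)] $C$ is $\Aff^1$-local;
\item[(ii)] each sheaf $\cH^i(C)$ is $\Aff^1$-local;
\item[(iii)] the counit $\rho_!\rho^*C\to C$ is a quasi-isomorphism;
\item[(iv)] each sheaf $\cH^i(C)$ comes from the small site.
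\end{itemize}
\end{thm}

\begin{proof}
Conditions (iii) and (iv) are equivalent by
Proposition~\ref{prop:embedding}. If (i) holds, then $H^i_\et(-,C)$ is
a homotopy invariant presheaf with transfers whose associated sheaf is
$\cH^i(C)$ (Corollary~\ref{cor:cohomology}). So
Theorem~\ref{thm:presheaf} gives (iv).

Assume (iii), and take a triangle $N\to C\to C'\to N[1]$ as in (M1). We
have just seen that $C'$ satisfies (iii). Hence so does $N$, that is,
$N\simeq\rho_!K$ with $K=\rho^*N$. Let $I$ be an injective object of
$\sh(X_\et,R)$. The sheaf $\rho_!I$ is $\Aff^1$-local, by
Proposition~\ref{prop:embedding} and (E3). As $\rho_!$ is fully
faithful, we get, for every integer $i$,
$$\Hom(\cH^{-i}(K),I)=\Hom_{\Der(X_\et,R)}(K,I[i])
=\Hom_{\Der(\shtr(X,R))}(N,\rho_!I[i])=0.$$
Every sheaf embeds in an injective one, so $K=0$. Thus $C\simeq C'$,
which proves (i).

Finally, the equivalence of (i) and (iv), applied to each $\cH^i(C)$,
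shows that (ii) and (iv) are equivalent.
\end{proof}

\subsection{Torsion \'etale motives}

\begin{thm}\label{thm:main}
The functors
$$\Der(X_\et,R)\xrightarrow{\ \rho_!\ }\DMe_\et(X,R)
\xrightarrow{\ \Sigma^\infty\ }\DM_\et(X,R)$$
are equivalences of symmetric monoidal triangulated categories. A
quasi-inverse of the first sends an $\Aff^1$-local complex to its
restriction to $X_\et$. Moreover, the Tate motive $R(1)$ is isomorphic
to $\rho_!(\mu_n\otimes_{\ZZ/n}R)$.
\end{thm}

\begin{proof}
Both functors are triangulated and symmetric monoidal (\ref{num:DM}).
By Proposition~\ref{prop:embedding} and Theorem~\ref{thm:local},
$\rho_!$ and $\rho^*$ are quasi-inverse equivalences between
$\Der(X_\et,R)$ and the category of $\Aff^1$-local complexes. In view
of (M1), this proves the assertions on the first functor.

In particular, $R(1)\simeq\rho_!K$ in $\DMe_\et(X,R)$ for some complex
$K$ on $X_\et$. Put $M=\mu_n\otimes_{\ZZ/n}R$, a locally free sheaf of
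$R$-modules of rank one. For $I$ injective in $\sh(X_\et,R)$,
Corollary~\ref{cor:cohomology} and (E3) give isomorphisms, natural
in~$I$,
\begin{align*}
\Hom(\cH^{-i}(K),I)
&\simeq\Hom_{\DMe_\et(X,R)}(R(1),\rho_!I[i])\\
&\simeq\ker\big(\infty^*:H^{i+2}_\et(\PP^1_X,I)\to H^{i+2}_\et(X,I)\big)\\
&\simeq H^i_\et(X,I\otimes\mu_n^\vee)\simeq\Ext^i_R(M,I).
\end{align*}
The last group vanishes for $i\neq0$, so $K$ is concentrated in degree
$0$. For $i=0$, we see that the left exact functors $\Hom(\cH^0(K),-)$
and $\Hom(M,-)$ are isomorphic on injective sheaves, hence on all
sheaves. So $K\simeq M$. As $M$ is $\otimes$-invertible, so is $R(1)$,
and $\Sigma^\infty$ is an equivalence by (M3).
\end{proof}

\begin{rem}
Two of the main steps of the original proof now follow from the
theorem. First, the implication (iii)$\Rightarrow$(i) of
Theorem~\ref{thm:local} shows that $H^i_\et(X,K)\to H^i_\et(\Aff^1_X,K)$
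is bijective for every unbounded complex $K$ of sheaves of $R$-modules
on $X_\et$; compare \cite[Th.~1.3.2]{CD16}. Second, $\rho_!$ commutes by
construction with inverse images and with extension by zero. Being an
equivalence, it also commutes with direct images. So the localization
triangles of the small \'etale site give the localization property of
$\DM_\et(-,R)$ over $\ZZ[1/n]$-schemes; compare
\cite[Th.~4.3.1]{CD16}. The comparison with $\mathrm h$-motives
\cite[\S5.5]{CD16} needs, in addition, a descent theorem for the
$\mathrm h$-topology, which we do not discuss.
\end{rem}

\end{document}
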